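\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Dimension thresholds for robust tangencies]{Dimension thresholds for robust tangencies\\ and their degenerate unfoldings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $C^1$-robust homoclinic tangencies of codimension $c\geq2$ exist on a manifold of dimension $m$ if and only if $m\geq c^2+2$, and that they are never associated with a horseshoe. We also show that robust $C^d$-degenerate unfoldings of tangencies of codimension $c$, in families of $C^r$-diffeomorphisms with $0<d<r-1$, exist if and only if $m\geq\max\{3,2c\}$. For $d=r-1$ we construct them in large dimension and rule them out when there are many parameters.
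\end{abstract}

\maketitle

\section{Introduction}

Newhouse~\cite{New70} discovered that the invariant manifolds of a hyperbolic set may be tangent for all diffeomorphisms in a $C^2$-open set. From dimension three on, the open set can be taken in the $C^1$-topology \cite{Si72,As08,BD12}, while on surfaces it cannot~\cite{Mo11}. Berger~\cite{Be16} found a counterpart for parametric families: open sets of families in which some tangency always unfolds with zero velocity, up to a prescribed order. These are the basis of his examples with typically infinitely many sinks.

All these tangencies have codimension one. Barrientos and Raibekas constructed $C^2$-robust tangencies of large codimension in~\cite{BR17}. In~\cite{BR21} they obtained tangencies of codimension $c$, and robust degenerate unfoldings of them, in every dimension $m>c^2+c$. Without parameters, Asaoka~\cite{As22} later reached the optimal range $m\geq 2c$ in the $C^2$-topology.

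The purpose of this work is to find the exact range of dimensions in two cases that remained: single diffeomorphisms in the $C^1$-topology, and the degenerate unfoldings of~\cite{BR21}. The first threshold is quadratic in $c$ and the second is linear.

\subsection{Robust tangencies of large codimension}
Throughout, $\M$ is a closed manifold of dimension $m\geq2$. A transitive hyperbolic set $\Lambda$ is \emph{basic} if it is locally maximal, and a \emph{horseshoe} if it is also totally disconnected. We write $u$ and $s$ for its unstable and stable dimensions. It has a \emph{homoclinic tangency of codimension} $c>0$ at $Y$ if
\[
Y\in W^u(P)\cap W^s(Q),\qquad \dim\big(T_YW^u(P)\cap T_YW^s(Q)\big)=c
\]
for some $P,Q\in\Lambda$. This forces $u,s\geq c$, so $m\geq2c$. The tangency is \emph{$C^r$-robust} if the continuation $\Lambda_g$ has such a tangency for every $g$ in a $C^r$-neighborhood of the diffeomorphism.

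\begin{mainthm}\label{thmA}
Let $c\geq2$. The manifold $\M$ admits a diffeomorphism with a $C^1$-robust homoclinic tangency of codimension $c$ if and only if
\[
m\geq c^2+2 .
\]
In no dimension is such a tangency associated with a horseshoe.
\end{mainthm}

For $c=1$ and basic sets the same threshold holds by \cite{Mo11,As08}. As $c^2+2<c^2+c+1$, Theorem~\ref{thmA} improves the first theorem of~\cite{BR21} both in the topology and in the dimension. Its last assertion shows that the horseshoes of \cite{BR17,BR21,As22} cannot have $C^1$-robust tangencies of codimension $c\geq2$.

To our knowledge, no $C^1$-robust homoclinic tangency of codimension $c\geq2$ was known. The closest result is due to Barrientos and P\'erez~\cite{BP19}. They obtained, on certain tori, $C^1$-robust tangencies of large codimension between two hyperbolic sets of different indices. Mints and Turaev~\cite{MT26} recently found open sets in which tangencies of codimension two are dense, also for the $C^1$-topology. They ask whether density can occur without a horseshoe having a robust tangency of that codimension \cite[Question~1]{MT26}. Theorem~\ref{thmA} shows that in the $C^1$-topology it can.

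\subsection{Degenerate unfoldings}
We follow the terminology of~\cite{BR21}. Let $\I=[-1,1]$ and $0\leq d<r<\infty$. A \emph{$C^{d,r}$-family} is a family $f=(f_a)_{a\in\I^k}$ of diffeomorphisms whose derivatives $\partial_a^i\partial_x^jf_a$ exist and are continuous for $i\leq d$ and $i+j\leq r$. Uniform convergence of these derivatives defines the $C^{d,r}$-topology.

Suppose that $f_{a_0}$ has a tangency of codimension $c$ at $Y$, and let $P_a,Q_a$ be the continuations of $P,Q$. The unfolding is \emph{$C^d$-degenerate} at $a_0$ if there are $C^d$-families of points $p_a\in W^u(P_a)$, $q_a\in W^s(Q_a)$ and of $c$-planes $E_a\subset T_{p_a}W^u(P_a)$, $F_a\subset T_{q_a}W^s(Q_a)$, with $p_{a_0}=q_{a_0}=Y$ and
\[
\operatorname{dist}\big((p_a,E_a),(q_a,F_a)\big)=o(\|a-a_0\|^d).
\]
The degenerate unfolding is \emph{$C^{d,r}$-robust} at $a_0$ if every nearby family has one at $a_0$, associated with the continuation of $\Lambda$. It is robust \emph{at any parameter} if one neighborhood serves for all $a_0\in\I^k$. For $d=0$ we recover robust tangencies.

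\subsection{Open sets of families with degenerate unfoldings}
The next result replaces the hypothesis $m>c^2+c$ of~\cite{BR21} by the optimal one.

\begin{mainthm}\label{thmB}
Let $c,k\geq1$ and $0<d<r-1$. The manifold $\M$ admits a $k$-parameter family with a basic set having a $C^{d,r}$-robust $C^d$-degenerate unfolding of a homoclinic tangency of codimension $c$ at any parameter if and only if
\[
m\geq\max\{3,2c\}.
\]
For $c\geq2$, the basic set can be a horseshoe with any dimensions $u,s\geq c$, $u+s=m$.
\end{mainthm}

The existence for $c=1$ is due to \cite{Be16,BR21}. The obstruction on surfaces concerns robustness only: families with degenerate unfoldings at some parameter are dense among those meeting the Newhouse domain~\cite{MT26}.

The definition of a degenerate unfolding also makes sense for $d=r-1$, a case left out in~\cite{BR21}. There the number of parameters matters.

\begin{mainthm}\label{thmC}
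Let $c\geq2$, $d,k\geq1$ and $r=d+1$.
\begin{enumerate}
\item If $m\geq c^2\binom{d+k}{d}+2$, then $\M$ admits a $k$-parameter family with a $C^{d,r}$-robust $C^d$-degenerate unfolding of a homoclinic tangency of codimension $c$ at any parameter.
\item If $m<\binom{d+k-1}{d}$, no $k$-parameter family has such a robust unfolding at $a=0$.
\end{enumerate}
\end{mainthm}

Thus the hypothesis $d<r-1$ cannot be weakened in Theorem~\ref{thmB}. We have not determined the exact threshold between the two bounds of Theorem~\ref{thmC}.

\subsection{Structure of the paper}
In \S\ref{sec:jets} we write a degenerate unfolding as an equation on jets. It is solved with blenders in \S\ref{sec:blender} and with a degree argument in \S\ref{sec:torus}. In \S\ref{sec:remove} we remove tangencies by convex integration and prove Theorem~\ref{thmA}. Section~\ref{sec:obs} contains the obstructions for families and the proofs of Theorems~\ref{thmB} and~\ref{thmC}.

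\section{Tangencies in the space of jets}\label{sec:jets}

\subsection{Jets}
Put $N=\binom{d+k}{d}$. For a $C^d$-family of vectors $z=(z_a)_a$, let $Jz$ be the list of its $N$ Taylor coefficients of order at most $d$ at $a_0$. A family of maps $G_a(z)$, of class $C^d$ in $(a,z)$, induces a map $\widehat G(Jz)=J(G_a(z_a))$. Our maps $G_a$ will be built from $g_a^{\pm1}$ and their first derivatives, for a $C^{d,r}$-family $g$. If $r=d+1$, then $\widehat G$ is continuous and depends continuously on $(g,a_0)$, uniformly on compact sets. If $r\geq d+2$, the same is true in the $C^1$ sense.

We use the following standard fact~\cite{HPS}. For $d\geq1$ it is the stable manifold theorem with parameters, applied to the lift of $g$ to the Grassmannian bundle.

\begin{itemize}
\item[(S)] For $C^{d,d+1}$-families, the local stable and unstable manifolds of $P_a$, together with their tangent planes, are of class $C^d$ jointly in the point and in $a$. In this $C^d$-topology they depend continuously on $P\in\Lambda$ and on the family.
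\end{itemize}

\subsection{The tangency equation}
Let $h$ be a local diffeomorphism between two charts, with coordinates $(x,y)$ and $(x',y')$ in $\R^u\times\R^s$. A \emph{$u$-element} $\zeta=(x,y,L)$ is a point together with the plane $\{(\xi,L\xi)\}$. An \emph{$s$-element} $\zeta'=(x',y',L')$ is a point together with the plane $\{(L'\eta,\eta)\}$. The kernel of the $u\times u$ matrix
\[
M=\begin{pmatrix}I&-L'\end{pmatrix}Dh(x,y)\begin{pmatrix}I\\ L\end{pmatrix}
\]
corresponds to the intersection of the second plane with the image of the first. Split $M$ in blocks according to $\R^u=\R^c\times\R^{u-c}$. Where $M_{22}$ is invertible, define
\[
\Sigma=M_{11}-M_{12}M_{22}^{-1}M_{21},\qquad
\Theta_h(\zeta,\zeta')=\big(h(x,y)-(x',y'),\ \Sigma\big)\in\R^m\times\R^{c\times c}.
\]

\begin{lem}\label{lem:eq}
Let $\zeta_a$ and $\zeta_a'$ be $C^d$-families of elements such that $h_a$ sends $\zeta_a$ to a tangent plane of $W^u(P_a)$, and $\zeta'_a$ is tangent to $W^s(Q_a)$. Then the points $p_a=h_a(x_a,y_a)$ and $q_a=(x'_a,y'_a)$ give a $C^d$-degenerate unfolding at $a_0$ of a tangency of codimension $c$ if and only if $J\big(\Theta_{h_a}(\zeta_a,\zeta'_a)\big)=0$.
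\end{lem}

\begin{proof}
Suppose that the jet vanishes. As $\dim\ker M=\dim\ker\Sigma$, the tangency at $a_0$ has codimension $c$. On $K_a=\{(\xi,-M_{22}^{-1}M_{21}\xi):\xi\in\R^c\}$ we have $M=o(\|a-a_0\|^d)$. Let $E_a=Dh_a\binom{I}{L_a}K_a$, and let $F_a$ be the image of $E_a$ under $(\xi,\eta)\mapsto(L'_a\eta,\eta)$. These planes are as required.

Conversely, the planes $E_a$ give subspaces of $\R^u$ on which $M=o(\|a-a_0\|^d)$. They are graphs over $\R^c$. Eliminating the last $u-c$ variables gives $\Sigma=o(\|a-a_0\|^d)$.
\end{proof}

Write $x=(x^I,x^{II})$ and $y=(y^I,y^{II})$ with $x^I,y^I\in\R^c$, and let $L^I$ be the upper left $c\times c$ block of $L$. Both of our constructions use a transition map of the form
\begin{equation}\label{eq:h}
h(x,y)=\big((y^I+H(x,y),\,x^{II}),\ (-x^I,\,y^{II})\big).
\end{equation}
If $H$ is quadratic, then $h$ preserves orientation near the origin, where $M=\diag(0,I)$.

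Both constructions take place in $\R^m$ with compact support, so they can be placed in any $\M$. We use the disc theorem~\cite[Ch.~8]{Hi76}: finitely many orientation-preserving embeddings of disjoint closed balls, with disjoint images, extend to a compactly supported diffeomorphism of $\R^m$. A deformation of these embeddings, depending on a small parameter $a$, is extended with a bump function. It is enough to work with $a$ and $a_0$ in a small cube $\varepsilon\I^k$, since we can then replace $a$ by $\varepsilon a$.

\section{Robust degenerate unfoldings of the largest codimension}\label{sec:blender}

In this section we prove the following.

\begin{prop}\label{prop:blender}
Let $c\geq2$, $u,s\geq c$ and $0<d<r-1$. Every manifold of dimension $u+s$ admits a smooth $k$-parameter family with a horseshoe of dimensions $u,s$ having a $C^{d,r}$-robust $C^d$-degenerate unfolding of a tangency of codimension $c$ at any parameter.
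\end{prop}

The horseshoe will induce two blenders, one on jets of $u$-elements and one on jets of $s$-elements. Neither is thick in all the directions needed, but their product is. Blenders in jet spaces come from \cite{Be16,BCP}, their lift to the Grassmannian from \cite{BR17,BR21}, and the idea of pairing two blenders from Asaoka~\cite{As22}. All norms in this section are maximum norms.

\subsection{Covering criterion}
We need a version of the usual covering argument \cite{BD96,BKR14} with explicit constants. Let $\mathcal B$ be the unit cube in a space with coordinates $(z,w,t)$, called \emph{strong}, \emph{weak} and \emph{free}. Consider finitely many affine maps
\begin{equation}\label{eq:model}
G^0_\ell(z,w,t)=\big(A^{-1}(z-\alpha_\ell),\ D^{-1}(w-\beta_\ell),\ Ct+\gamma_\ell\big)
\end{equation}
with $\|A\|\leq\frac1{100}$, $|\alpha_\ell|\leq\frac34$, $\|D^{-1}\|\leq\frac54$, and $|Ct+\gamma_\ell|\leq\frac9{10}$ for $|t|\leq1$. Assume that every vector with entries $\pm\frac12$ occurs among the $\beta_\ell$. Let $\mathcal B_\ell$ be the part of $\mathcal B$ where $|A^{-1}(z-\alpha_\ell)|\leq2$.

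\begin{lem}\label{lem:cover}
Suppose that $\|G_\ell-G_\ell^0\|_{C^1}\leq\frac1{100}$ on $\mathcal B_\ell$ for each $\ell$. Let $\mathcal D\subset\mathcal B$ be the graph of a $\frac1{20}$-Lipschitz map $z\mapsto(w(z),t(z))$ defined for $|z|\leq1$. Then some point of $\mathcal D$ has an infinite orbit in $\mathcal B$ under a sequence of the maps $G_\ell$.
\end{lem}

\begin{proof}
Choose $\ell$ with $|w(0)-\beta_\ell|\leq\frac12$. On $\mathcal D\cap\mathcal B_\ell$ the weak part of $G_\ell$ is bounded by $\frac54\cdot\frac{11}{20}+\frac1{100}<1$, and the free part is also bounded by $1$. Let $e(z)$ be the strong part of $G_\ell-G^0_\ell$ along $\mathcal D$. For $|\bar z|\leq1$, the map $z\mapsto\alpha_\ell+A(\bar z-e(z))$ is a contraction of $\{\alpha_\ell+A\xi:|\xi|\leq2\}$. Its fixed point is a $\frac1{50}$-Lipschitz function of $\bar z$. Hence $G_\ell(\mathcal D\cap\mathcal B_\ell)$ contains a graph in $\mathcal B$ over $|\bar z|\leq1$, with Lipschitz constant at most $\frac1{50}(\frac54\cdot\frac1{20}+\frac1{100})<\frac1{20}$. Repeating the argument gives a nested sequence of non-empty compact subsets of $\mathcal D$. Take a point in all of them.
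\end{proof}

\subsection{A family of affine horseshoes}
Let $\lambda=\frac9{10}$. Small constants $\sigma$, $\rho$, $\nu$ will be chosen in this order. Denote by $T$ the matrix $\diag(\nu,\lambda,\dots,\lambda)$, of size $u$ or $s$. Let $\ell$ enumerate all pairs of polynomials
\[
q_\ell(a)=\sum_{|\iota|\leq d}q_{\ell\iota}a^\iota\in\R^s,\qquad
B_\ell(a)=\sum_{|\iota|\leq d}B_{\ell\iota}a^\iota\in\R^{s\times u}
\]
in which the first entry of $q_{\ell\iota}$ and the first row and column of $B_{\ell\iota}$ vanish, and all other entries are $\pm\frac12$. Fix distinct numbers $p_\ell\in[\frac12,\frac34]$. The \emph{branches of the first kind} are the affine maps $(x,y)\mapsto(\bar x,\bar y)$ defined, for $(\bar x,y)\in\mathcal Q=[-6,6]^m$, by
\[
x=T\bar x+p_\ell e_1,\qquad
\bar y-2e_1=T(y-2e_1)+\rho p_\ell e_1+q_\ell(a)+\sigma B_\ell(a)\bar x .
\]
The \emph{branches of the second kind}, indexed by $\ell'$, are obtained by the exchanges $u\leftrightarrow s$, $x\leftrightarrow\bar y$ and $y\leftrightarrow\bar x$.

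For small $\sigma,\rho,\nu$ and $a$, every branch preserves orientation, and $(\bar x,y)\mapsto(x,\bar y)$ contracts $\mathcal Q$ into its interior. The domains of the branches lie within $8\nu$ of the hyperplanes $x_1=p_\ell$ and $x_1=2+\rho p_{\ell'}$. Their images lie within $8\nu$ of $y_1=2+\rho p_\ell$ and $y_1=p_{\ell'}$. So for small $\nu$ the domains are pairwise disjoint, and so are the images. The branches therefore define a horseshoe conjugate to a full shift. Its local unstable manifolds are graphs over $[-6,6]^u$, one for each past itinerary, and likewise for the stable ones.

Put $O=(0,2e_1)$ and $O'=(2e_1,0)$. From now on $(x,y)$ denotes the coordinates translated to $O$. We denote by $(x',y')$ the coordinates translated to $O'$, \emph{with the first two entries of $x'$ interchanged, and also those of $y'$}. On the cube of radius $\frac1{10}$ about $O$ consider the map~\eqref{eq:h} with
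\[
H=\big(\tfrac12x_2^2,\ \tfrac12x_1^2,\ 0,\dots,0\big).
\]
Its domain and image are disjoint from those of the branches. Let $f=(f_a)_a$ be a smooth family that agrees with $h$ and with the branches on neighborhoods of their domains.

\subsection{The induced blenders}
A branch of the first kind pulls back $u$-elements by
\begin{equation}\label{eq:pull}
\begin{gathered}
x=T\bar x+p_\ell e_1,\qquad
y=T^{-1}\big(\bar y-\rho p_\ell e_1-q_\ell(a)-\sigma B_\ell(a)\bar x\big),\\
L=T^{-1}\big(\bar L-\sigma B_\ell(a)\big)T^{-1}.
\end{gathered}
\end{equation}
Declare $x$ to be free. Declare $y_1$ and the first row and column of $L$ to be strong, and the other entries of $y$ and $L$ to be weak. A branch of the second kind pushes forward $s$-elements by the symmetric formula. There $y'$ is free, while $x'_2$ and the second row and column of $L'$ are strong. Taylor coefficients inherit the type of their coordinate.

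\emph{Normalize} by dividing the strong coordinates by $\rho$, and the weak entries of $L$ and $L'$ by $\sigma$. On pairs of jets $(J\zeta,J\zeta')$ at $a_0=0$, each pair of branches $(\ell,\ell')$ induces a map which has the form~\eqref{eq:model}, except for the terms $\sigma B_\ell\bar x$ and their symmetric counterparts. Indeed, $A$ is diagonal with entries $\nu$, $\nu\lambda$, $\nu^2$, and $D$ is diagonal with entries $\lambda$, $\lambda^2$. All signs occur in the weak translations. The exceptional terms affect only weak coordinates, and they have $C^1$-norm $O(\sigma)$ independently of $\rho$ and $\nu$. Fix $\sigma$ so that this norm is less than $\frac1{200}$.

The base points of the sets $\mathcal B_{(\ell,\ell')}$ lie in the interior of the regions where these branches act. Hence, once all constants are fixed, Lemma~\ref{lem:cover} applies to the maps induced by any family $g$ that is $C^{d,r}$-close to $f$, at any small $a_0$.

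\begin{lem}\label{lem:true}
If a pair of jets has an infinite orbit in $\mathcal B$, then it is the pair of jets of two families of elements tangent to $W^u_{loc}(P_a)$ and $W^s_{loc}(Q_a)$, for some $P,Q$ in the horseshoe of $g$.
\end{lem}

\begin{proof}
By symmetry we consider the first jet, with itinerary $\ell_0,\ell_1,\dots$. Let $\zeta^0_a$ represent it, and let $\zeta_a^n$ be its successive pull-backs, each defined for $a$ near $a_0$. Let $\delta^n_a$ be the difference between $\zeta^n_a$ and the element with the same $x$ that is tangent to the local unstable manifold with past $\ell_n,\ell_{n+1},\dots$. By (S), the jets $J\delta^n$ are bounded.

In~\eqref{eq:pull}, $x$ depends only on $\bar x$, and at fixed $\bar x$ the pair $(\bar y,\bar L)$ is expanded by at least $\lambda^{-1}$. The lifted unstable manifolds are uniformly Lipschitz. So for $g$ close to $f$,
\[
1.05\,|\delta_a^n|\leq|\delta^{n+1}_a|\leq \mathrm{const}\cdot|\delta_a^n| .
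\]
If $J\delta^0\neq0$, the lowest homogeneous part of $J\delta^n$ would grow exponentially. Thus $J\delta^0=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:blender}}
Before normalization, the derivative of $\Theta_h$ at the origin is
\[
\big(y^I-x'^I,\quad x^{II}-x'^{II},\quad -x^I-y'^I,\quad y^{II}-y'^{II},\quad L^I+L'^I+x_2E_{12}+x_1E_{21}\big),
\]
where $E_{ij}$ are the elementary matrices. We claim that it remains onto when the strong coordinates are set to zero. The weak entries of $L$ give the entries $(i,j)$ of the last component with $i,j\neq1$. Those of $L'$ give the entries with $i,j\neq2$. Only $(1,2)$ and $(2,1)$ are left, and these are given by $x_2$ and $x_1$. The third and fourth components are then adjusted with $y'$, the second with $x^{II}$, and the first with $x_1'$ and $y_2,\dots,y_c$.

Since $h$ does not depend on $a$, the derivative of $\widehat\Theta_h$ at $0$ acts by $D\Theta_h(0)$ on each Taylor coefficient. So it is also onto on the weak and free coordinates. By the implicit function theorem there is a constant $K$, depending only on $h$, $d$ and $k$, with the following property. For small $\rho$, the zero set of any map sufficiently $C^1$-close to $\widehat\Theta_h$ contains a $K$-Lipschitz graph over the cube of radius $\rho$ in the strong coordinates, with values of norm at most $K\rho$. After normalization, this is a graph over $|z|\leq1$ whose values and Lipschitz constant are bounded by $K\rho/\sigma$. Fix $\rho$ with $K\rho/\sigma\leq\frac1{20}$, and then fix $\nu\leq\frac1{100}$ as required above.

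Let $g$ be close to $f$ and $a_0$ small. The zero set of $\widehat\Theta_g$ contains a graph to which Lemma~\ref{lem:cover} applies. By Lemma~\ref{lem:true}, one of its points is a pair of jets of elements tangent to an unstable and a stable manifold of the horseshoe. Lemma~\ref{lem:eq} concludes the proof.\qed

\section{Robust tangencies with one derivative less}\label{sec:torus}

When $r=d+1$ the maps induced on jets are merely continuous. We replace the blender by a connected hyperbolic set and use topological degree, in the spirit of \cite{Si72,As08,BP19}.

\begin{prop}\label{prop:torus}
Let $c\geq2$, $d\geq0$ and $m\geq c^2N+2$. Then $\M$ admits a smooth $k$-parameter family with a basic set having a $C^{d,d+1}$-robust $C^d$-degenerate unfolding of a tangency of codimension $c$ at any parameter.
\end{prop}

\subsection{An Anosov torus of codimension two}
Ding, Liu, Wang and Yao~\cite{DLWY} proved that, for the standard unknotted torus $\mathbb T^n\subset\R^{n+2}$, the automorphisms of $\mathbb T^n$ that extend to diffeomorphisms of $\R^{n+2}$ form a subgroup of finite index. We need to control the normal directions as well.

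\begin{lem}\label{lem:torus}
For $n\geq2$ there are a hyperbolic matrix $A\in SL(n,\mathbb Z)$, with stable and unstable dimensions at least $\lfloor n/2\rfloor$, and a compactly supported diffeomorphism of $\R^{n+2}$ that equals $A\times\diag(2,\frac12)$ near $\mathbb T^n$, in suitable tubular coordinates.
\end{lem}

\begin{proof}
Take a direct sum of hyperbolic blocks of size two and at most one of size three. Some power $A$ of it extends to an orientation-preserving diffeomorphism $\Phi$. By the disc theorem we may assume that $\Phi$ has compact support.

The normal bundle of the torus is trivial, and its oriented framings, up to homotopy, form an affine space over $H^1(\mathbb T^n;\mathbb Z)$. Pushing off along the first vector of a framing gives a homomorphism $H_1(\mathbb T^n)\to H_1(\R^{n+2}\setminus\mathbb T^n)=\mathbb Z$. Changing the framing by a cohomology class adds that class to this homomorphism. So it vanishes for exactly one class of framings, and $\Phi$ must preserve that class. In such a framing the normal derivative of $\Phi$, a map $\mathbb T^n\to GL^+(2,\R)$, is homotopic to the constant $\diag(2,\frac12)$. Uniqueness of tubular neighborhoods and isotopy extension~\cite{Hi76} give the result.
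\end{proof}

\subsection{Proof of Proposition~\ref{prop:torus}}
Apply Lemma~\ref{lem:torus} with $n=m-2$, and call the diffeomorphism $f$. Then $\Lambda=\mathbb T^n$ is a basic set. Since $n\geq c^2\geq2c$, we have $u,s\geq c+1$. Use flat local coordinates $(x,y)$ along the unstable and stable directions, with $x_u$ and $y_s$ normal to the torus.

Let $\mathcal T=\{|x_u|,|y_s|\leq\varepsilon\}$ with $\varepsilon$ small. Take points $O$ and $O'$ with $(x_u,y_s)=(\frac32\varepsilon,0)$ and $(0,\frac34\varepsilon)$, respectively. Translate the coordinates to these points, and call them $(x,y)$ and $(x',y')$. Near $O$ the unstable manifolds of $\Lambda$ include the planes $y=(\alpha,0)$, $\alpha\in\R^{s-1}$. Near $O'$ the stable manifolds include the planes $x'=(\beta,0)$, $\beta\in\R^{u-1}$.

Let $h_a$ be the map~\eqref{eq:h} with $H=H_a$ given by
\[
(H_a)_i=\tfrac12x_i^2+w_{ii}(a)+\sum_{j\leq c,\ j\neq i}w_{ij}(a)\,x_j,\qquad
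w_{ij}(a)=\sum_{|\iota|\leq d}w_{ij\iota}\,a^\iota .
\]
Here $w_{ii0}=0$, and the other $c^2N-c$ coefficients $w_{ij\iota}$ are distinct coordinate functions from the list $x_{c+1},\dots,x_{u-1},y_1,\dots,y_{s-1}$. The list has $m-2-c$ members, which is enough by hypothesis. Note that $H_0$ is quadratic.

The points $f(O)$ and $O'$ lie in the complement of $f(\mathcal T)$, which is connected. Composing $f$ with a diffeomorphism supported in this complement, we may assume that $f=h_0$ near $O$. This does not change $f$ on $\mathcal T$. Let $f_a$ equal $h_a$ near $O$ and $f$ on $\mathcal T$.

Let $g$ be a family close to $f$. Let $\zeta_a$ be the element over $x_a$ tangent to the continuation of the leaf $\alpha$, and $\zeta'_a$ the element over $y'_a$ tangent to the continuation of the leaf $\beta$. Define
\[
\mathcal F_{g,a_0}(Jx,Jy',\alpha,\beta)=J\big(\Theta_{g_a}(\zeta_a,\zeta'_a)\big).
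\]
By (S), this is continuous in all its variables, including $g$ and $a_0$. The map $\mathcal F_{f,0}$ is polynomial and vanishes at $0$. For this map $L=L'=0$ and $\Sigma=\partial_{x^I}H_a$. So its linear part consists of the jets of
\begin{gather*}
\big(\alpha_i-\beta_i+w_{ii}(a)\big)_{i\leq c},\qquad x_a^{II}-(\beta,0)^{II},\qquad (-x_a^I,(\alpha,0)^{II})-y'_a,\\
\text{and the matrix with diagonal }x^I_a\text{ and off-diagonal entries }w_{ij}(a).
\end{gather*}

This linear map is onto. Given a target, solve the second component for $Jx^{II}$ in terms of $\beta$. Up to known terms, the coefficients of the $w_{ij}(a)$ are then distinct coordinates of $(\beta_{c+1},\dots,\beta_{u-1},\alpha)$. Use them to solve the off-diagonal equations and the non-constant terms of the first component. Finally use $\beta_1,\dots,\beta_c$ for its constant terms, $Jx^I$ for the diagonal, and $Jy'$ for the third component.

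Hence $\mathcal F_{f,0}$, restricted to a suitable linear subspace, has a non-degenerate zero. By Brouwer's theorem, $\mathcal F_{g,a_0}$ has a zero for all $(g,a_0)$ near $(f,0)$. Now apply Lemma~\ref{lem:eq}.\qed

\section{Removing tangencies in the $C^1$-topology}\label{sec:remove}

\begin{prop}\label{prop:generic}
Let $\Lambda$ be a transitive hyperbolic set of a $C^1$-diffeomorphism $f$, and let $c\geq2$. Assume that $m\leq c^2+1$, or that $\Lambda$ is a horseshoe. Then, for generic $g$ near $f$, the set $\Lambda_g$ has no homoclinic tangency of codimension $c$ or more.
\end{prop}

We show that the tangencies can be removed whenever the set of homoclinic points has topological dimension less than $c^2$, and then we estimate this dimension. We use three facts from~\cite{HW}. A subset of $\R^n$ with empty interior has dimension less than $n$. Dimension does not increase under countable unions of compact sets. A continuous map $\pi:X\to K$ of compact metric spaces satisfies Hurewicz's inequality
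\begin{equation}\label{eq:hur}
\dim X\leq\dim K+\sup_{\omega\in K}\dim\pi^{-1}(\omega).
\end{equation}

\subsection{Localization}\label{sec:loc}
Fix a compact neighborhood $V$ of $\Lambda$ carrying invariant stable and unstable cone-fields. Choose $\varepsilon$ so that, for $g$ near $f$, the closed local manifolds $W^{u}_\varepsilon(\Lambda_g)$ and $W^s_\varepsilon(\Lambda_g)$, in an adapted metric, lie in $V$. Put
\begin{gather*}
A_n(g)=g^n(W^u_\varepsilon(\Lambda_g)),\qquad B_n(g)=g^{-n}(W^s_\varepsilon(\Lambda_g)),\\
X_n(g)=\{x\in A_n(g)\cap B_n(g):\operatorname{dist}(x,V)\geq1/n\},\qquad X(g)=\textstyle\bigcup_nX_n(g).
\end{gather*}
The sets $A_n$, $B_n$, $X_n$ are compact and upper semicontinuous in $g$. The tangent planes $E$ and $F$ of the unstable and stable leaves are continuous on $A_n$ and $B_n$, jointly with $g$. Every orbit of tangency leaves $V$, so it meets $X(g)$.

A point $x\in X_n(g)$ is not periodic. So it has a small coordinate ball $U$ whose closure is disjoint from $V$ and from its own iterates of order $0<|j|\leq n+1$. If $h$ is supported in $U$ and close to the identity, then passing from $g$ to $h\circ g$ does not change $\Lambda_g$. Inside $U$, it moves the leaves of $A_n$ by $h$ and leaves those of $B_n$ unchanged. The same ball serves for all diffeomorphisms near $g$. Fix a smaller closed ball $U_0\subset U$ about $x$.

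Consider a closed property of the pairs $(g,x)$ with $x\in X_n(g)$. Its absence from $U_0$ is an open condition on $g$. Suppose that, for each pair with the property and $U$ small, this absence is also dense near $g$. Then, by a finite covering, its absence from all of $X_n(g)$ is open and dense. Thus it suffices to remove such a property from $U_0$ by a perturbation $h$ as above. By Baire's theorem we can treat countably many properties, and all $n$, at once.

\subsection{The dimension of the homoclinic set}

\begin{lem}\label{lem:attr}
If $B_n(g)$ contains a $C^1$-disc of dimension $u$ that is transverse at some point to a stable leaf, then $X(g)=\emptyset$. The same holds for $A_n(g)$, with $u$ and $s$ interchanged.
\end{lem}

\begin{proof}
The forward iterates of the disc approach $\Lambda_g$ uniformly. By the inclination lemma they accumulate on a whole unstable manifold. So the compact invariant set $\Lambda'=\{P\in\Lambda_g:W^u(P)\subset\Lambda_g\}$ is not empty. Take $z$ with $\omega(z)=\Lambda_g$. The local stable manifold of an iterate of $z$ close to $\Lambda'$ meets $\Lambda'$. Hence $\Lambda_g=\omega(z)\subset\Lambda'$, and so $W^u(\Lambda_g)\subset V$.
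\end{proof}

\begin{lem}\label{lem:dim}
For generic $g$ we have $\dim X(g)\leq m-2$.
\end{lem}

\begin{proof}
Call $x$ \emph{$j$-bad} if $X_n(g)$ contains the disc of radius $1/j$ about $x$ in its unstable leaf. This is a closed property, and we first remove it from $U_0$.

Choose the chart so that the leaves of $A_n\cap U$ are graphs over $\R^u$ of slope less than $\frac14$. They contain curves with velocity within $\frac14$ of $e_1$. Along these curves the linear forms $\xi_1=x_1$ and $\xi_i=x_1+x_i$, $2\leq i\leq m$, have derivative in $[\frac12,\frac32]$.

Let $\eta>0$. By compactness there are matrices $R_1,\dots,R_q$ of norm less than $\eta$ such that, for any planes $E,F$ of dimensions $u,s$, some $(I+R_l)E$ is transverse to $F$, with a uniform angle. Write $R_l=\sum_iv_{li}\otimes\xi_i$, and take disjoint closed intervals $J_1,\dots,J_q\subset(0,\frac12)$. Choose smooth $1$-periodic maps $\psi_i:\R\to\R^m$ with $\psi_i'=v_{li}$ on $J_l$ and $|\psi_i'|=O(\eta)$. Let $\chi$ be supported in $U$ and equal to one near $U_0$. For large $\kappa$ put
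\[
h(x)=x+\chi(x)\sum_{i=1}^m\kappa^{-i}\psi_i\big(\kappa^i\xi_i(x)\big).
\]
Then $h-\id=O(1/\kappa)$ and $Dh-I=O(\eta)+O(1/\kappa)$.

Fix $l$ and one of the above curves, parameterized by an interval of length $4/\kappa$. On a subinterval of length comparable to $1/\kappa$ we have $\kappa\xi_1\in J_l$ modulo one. Inside it, on a subinterval of length comparable to $1/\kappa^2$, we also have $\kappa^2\xi_2\in J_l$, and so on. Thus, where $\chi=1$, the curve contains a point at which $Dh=I+R_l$.

Suppose that $x\in U_0$ is $j$-bad for $h\circ g$. Choose $l$ for the planes $E(h^{-1}x)$ and $F(x)$, and a curve starting at $h^{-1}x$. For large $\kappa$, by uniform continuity of $E$ and $F$, the disc about $x$ has a point of transversality with a stable leaf. This contradicts Lemma~\ref{lem:attr}.

Consequently, for generic $g$, the set $X_n(g)$ has empty interior in each unstable leaf. Project a small compact piece of $X_n(g)$ along the unstable leaves to a transverse $s$-disc. The fibers have dimension at most $u-1$. The image lies in $A_{n+1}(g)$, so by Lemma~\ref{lem:attr} it has empty interior in the disc, and dimension at most $s-1$. Now use~\eqref{eq:hur}.
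\end{proof}

\subsection{Convex integration}
We use Gromov's lemma on loops~\cite{Gr86}; see also \cite[\S3.1]{MDN}. Let $\overline U$ be a closed ball and $\Omega\subset\overline U\times\R^m$ an open set with connected fibers $\Omega_x$ and a smooth section. Let $v$ be a smooth map with $v(x)$ in the convex hull of $\Omega_x$. Then there is a smooth $\gamma:\overline U\times\R/\mathbb Z\to\R^m$ with $\gamma(x,\tau)\in\Omega_x$ and $\int_0^1\gamma(x,\tau)\,d\tau=v(x)$.

\begin{lem}\label{lem:ci}
Let $A,B$ be compact subsets of an open ball $U\subset\R^m$, carrying continuous trivial plane fields $E,F$ of complementary dimensions $u,s$. Assume that $c\geq2$ and $\dim(A\cap B)<c^2$. Then there are smooth diffeomorphisms $h$, supported in $U$ and arbitrarily $C^1$-close to the identity, such that
\[
\dim\big(Dh(x)E(x)\cap F(h(x))\big)<c\qquad\text{whenever }x\in A,\ h(x)\in B .
\]
\end{lem}

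\begin{proof}
Choose continuous families of isometries $\iota_x:\R^u\to E(x)$ and of maps $\pi_y:\R^m\to\R^u$ with kernel $F(y)$ and $\pi_y\pi_y^*=I$. Let $\mathcal R$ be the complement of the closed set
\[
\{(x,y,L):\ x\in A,\ y\in B,\ \dim\ker(\pi_yL\iota_x)\geq c\}.
\]
Fix $\eta>0$. We first solve $\mathcal R$ formally, and then correct one partial derivative at a time.

The $u\times u$ matrices whose kernel has dimension at least $c$ form an algebraic set of codimension $c^2$. Using the nerve of a fine cover, approximate the map $M(x)=\pi_x\iota_x$ on $A\cap B$ by a map into a polyhedron of dimension less than $c^2$. After a small translation, we obtain a map $M'$ close to $M$ that avoids the algebraic set. Put $L=I+\pi_x^*(M'-M)\iota_x^*$, so that $\pi_xL\iota_x=M'$. Extend $L$ to $\overline U$ and smooth it. We get $(x,x,L(x))\in\mathcal R$ and $|L(x)e_i-e_i|<\eta$ for all $x\in\overline U$ and all $i$.

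Starting from $h_0=\id$, we construct smooth maps $h_j:\overline U\to\R^m$, as $C^0$-close to the identity as we wish, such that $|\partial_ih_j-e_i|<\eta$ for all $i$ and
\[
(x,h_j(x),L_j(x))\in\mathcal R,\qquad L_j=(\partial_1h_j,\dots,\partial_jh_j,Le_{j+1},\dots,Le_m).
\]
Given $h_{j-1}$, let $\Omega_x$ be the set of $v$ with $|v-e_j|<\eta$ such that $(x,h_{j-1}(x),L_{j-1}(x))$ remains in $\mathcal R$ when the $j$-th column is replaced by $v$. It contains $L(x)e_j$.

We claim that $\Omega_x$ is the whole ball, or the ball minus an affine subspace of codimension $c$. We may assume that $x\in A$ and $y=h_{j-1}(x)\in B$. The matrix to be tested has the form $M(v)=M(0)+\pi_y(v)\otimes\xi$, for a linear form $\xi$ on $\R^u$, and $v$ is excluded when its rank is at most $u-c$. If $\xi=0$, nothing is excluded. Otherwise $Z=M(v)\ker\xi$ does not depend on $v$. The rank equals $\dim Z$ on an affine subspace of codimension $u-\dim Z$, and $\dim Z+1$ elsewhere. Since $\Omega_x\neq\emptyset$, we have $\dim Z\geq u-c$. Something is excluded only when equality holds, which proves the claim.

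As $c\geq2$, the set $\Omega_x$ is connected and its convex hull is the ball. So there are loops $\gamma(x,\cdot)$ in $\Omega_x$ with mean $\partial_jh_{j-1}(x)$. Put
\[
h_j(x)=h_{j-1}(x)+\frac1\kappa\int_0^{\kappa x_j}\big(\gamma(x,\tau)-\partial_jh_{j-1}(x)\big)\,d\tau .
\]
Then $\partial_jh_j=\gamma(x,\kappa x_j)+O(1/\kappa)$, while the values and the other partial derivatives change by $O(1/\kappa)$. By compactness and openness, $h_j$ is as required for large $\kappa$.

Finally let $h=\id+\chi\cdot(h_m-\id)$, where $\chi$ is a fixed function supported in $U$ and equal to one near $A$. If $h_m$ is $C^0$-close enough to the identity, then $Dh-I=O(\eta)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:generic}}
Having a tangency of codimension at least $c$ at $x\in X_n(g)$ is a closed property. If $\dim X(g)<c^2$, we remove it from $U_0$ by applying Lemma~\ref{lem:ci} to the parts of $A_n(g)$ and $B_n(g)$ in a closed ball slightly larger than $U_0$. Thus, by \S\ref{sec:loc}:
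\begin{itemize}
\item[$(*)$] if $c\geq2$ and $\dim X(g)<c^2$ for a dense set of $g$, then generic $g$ has no tangency of codimension $c$ or more.
\end{itemize}
When $m\leq c^2+1$, the hypothesis of $(*)$ follows from Lemma~\ref{lem:dim}.

Now let $\Lambda$ be a horseshoe. We use descending induction on $c$, since there are no tangencies of codimension greater than $m/2$. Suppose that $g$ has no tangency of codimension greater than $c$. By the implicit function theorem, the intersection of an unstable and a stable leaf is then locally contained in a manifold of dimension at most $c$. Send each point of a small compact piece of $X_n(g)$ to its pair of local leaves. The space of these pairs is zero-dimensional, so~\eqref{eq:hur} gives $\dim X(g)\leq c<c^2$. Therefore $(*)$ provides the inductive step for every $c\geq2$.\qed

\subsection{Proof of Theorem~\ref{thmA}}
Existence is Proposition~\ref{prop:torus} with $d=0$, for which $N=1$. The two negative assertions follow from Proposition~\ref{prop:generic}.\qed

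\section{Obstructions to robust degenerate unfoldings}\label{sec:obs}

The localization of \S\ref{sec:loc} applies to families, with $X_n(g_0)$ in place of $X_n(g)$. For $a$ near $0$, the perturbation $h_a\circ g_a$ moves the unstable leaves in $U$ by $h_a$ and does not move the stable ones. In both propositions below we show that a generic family near the given one has no degenerate unfolding at $a=0$.

\subsection{Surfaces}

\begin{prop}\label{prop:surf}
If $m=2$ and $0<d<r$, no basic set has a $C^{d,r}$-robust $C^d$-degenerate unfolding of a homoclinic tangency at $a=0$.
\end{prop}

\begin{proof}
We use only the first parameter, which we call $a$. Near a tangency, write the unstable and stable leaves as graphs $y=\phi_\omega(t,a)$ and $y=\psi_{\omega'}(t,a)$. The labels $\omega\in K$ and $\omega'\in K'$ are their heights at $t=a=0$. Put $\Delta=\psi_{\omega'}-\phi_\omega$. A degenerate unfolding implies that
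\begin{equation}\label{eq:surf}
\Delta=\partial_t\Delta=\partial_a\Delta=0\qquad\text{at some point }(t,0).
\end{equation}
This property does not depend on the chart, and it is closed by (S). We remove it from $U_0$. By density we may assume that the family is $C^\infty$.

By Lemma~\ref{lem:attr}, the basic set is totally disconnected. Hence $K$ and $K'$ have upper box dimension less than one \cite[Ch.~4]{PT93}. Consider two unstable leaves whose past itineraries agree for exactly $n$ steps. By bounded distortion, their distance is comparable to the stable contraction along these steps, uniformly in $t$ and $a$. Passing from $0$ to $a$ changes this contraction by a factor at most $e^{\epsilon n}$, where $\epsilon\to0$ as $a\to0$. So for every $\theta<1$ the map $\omega\mapsto\phi_\omega\in C^0$ is $\theta$-H\"older, if $a$ is restricted to a small interval.

The $\phi_\omega$ are uniformly bounded in each $C^j$. By the interpolation inequality $\|\cdot\|_{C^1}\leq C\|\cdot\|_{C^0}^{1-1/j}\|\cdot\|_{C^j}^{1/j}$, the same H\"older property holds with values in $C^1$. It also holds for the $\psi_{\omega'}$. Therefore
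\[
(\omega,\omega',t)\longmapsto\big(\Delta-t\,\partial_t\Delta,\ \partial_t\Delta,\ \partial_a\Delta\big)(t,0)\in\R^3
\]
is H\"older with every exponent less than one. Its domain has box dimension less than three, so its image has measure zero. Choose a small $(\mu_0,\mu_1,\mu_2)$ outside the image, and let $h_a(t,y)=(t,y+\mu_0+\mu_1t+\mu_2a)$ near $U_0$. For the perturbed family, \eqref{eq:surf} has no solution in $U_0$.
\end{proof}

\subsection{The case $r=d+1$}

\begin{prop}\label{prop:end}
If $c\geq2$, $d\geq1$ and $m<\binom{d+k-1}{d}$, no transitive hyperbolic set has a $C^{d,d+1}$-robust $C^d$-degenerate unfolding of a tangency of codimension $c$ at $a=0$.
\end{prop}

\begin{proof}
The homogeneous polynomials of degree $d$ on $\R^k$ form a space of dimension at least $m+1$. So there are such polynomials $\pi_0,\dots,\pi_m$ and vectors $b_0,\dots,b_m$ with $\pi_i(b_j)=\delta_{ij}$. We use the perturbations
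\[
h_a=\id+\chi(a/\tau)\sum_{i=0}^m\pi_i(a)\,v_i ,
\]
where $\chi$ is a bump function equal to one near $0$, and the $v_i$ are smooth vector fields supported in $U$. For small $\tau$, the $C^{d,d+1}$-norm of $h_a-\id$ is $O(\max\|v_i\|_{C^1})$. Indeed, the derivatives of order less than $d$ in $a$ tend to zero with $\tau$, and those of order $d$ involve at most one derivative of $v_i$. Moreover $h_0=\id$, and $h_{\theta b_i}=\id+\theta^dv_i$ for small $\theta$.

Fix $R\in\mathbb N$. Consider the tangencies of codimension $c$ in $X_n(g_0)$ at which the non-zero principal angles between $E$ and $F$ are at least $1/R$. Those in $U_0$ form a compact set $Z$. We remove the property that such a tangency unfolds degenerately, with $J(p_a,E_a)$ bounded by $R$. By (S), this property is closed.

\emph{Claim.} For $x\in Z$ and $0\leq i\leq m$ there are arbitrarily small linear maps $K$ such that, if $v_i(x)=0$ and $Dv_i(x)=K$, the unfolding at $x$ along the line $a=\theta b_i$ is not degenerate.

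To see this, choose two linear charts at $x$ in which $L=L'=0$ and $M=\diag(0,I)$, and consider the equation of Lemma~\ref{lem:eq}. Its unknown is a pair of points, one on each leaf. Before perturbation, the first $m$ components of $\Theta$ have rank $m-c$ in this unknown. Solving $m-c$ of them expresses the pair as a $C^d$-function of $\theta$ and of a variable $\xi\in\R^c$. Substitution in $\Sigma$ gives a $C^d$-map $G(\theta,\xi)\in\R^{c\times c}$.

Along a curve through $x$, the perturbation changes positions by $o(\theta^d)$. It changes $\Sigma$ by $\theta^dK_0+o(\theta^d)$, where $K_0:E\cap F\to\R^m/(E+F)$ is induced by $K$. A degenerate unfolding therefore forces
\[
-K_0=\lim_{\theta\to0}\theta^{-d}G(\theta,\xi_\theta)\qquad\text{for some }\xi_\theta=O(\theta).
\]
Here $G$ may be replaced by its Taylor polynomial of degree $d$. Then $-K_0$ lies in the closure of the image of a rational map of $c+1$ variables. This is a semialgebraic set of dimension at most $c+1<c^2$, so it is nowhere dense. The claim follows.

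The equation along $\theta b_i$ at a point $x'$ involves the perturbation only through $v_i(x')$ and $Dv_i(x')$. By compactness of the jets bounded by $R$, it has no such solution when $x'\in Z$ is near $x$ and $(v_i(x'),Dv_i(x'))$ is near $(0,K)$. Given $\eta>0$, for each $i$ we cover $Z$ by finitely many of these neighborhoods, with $\|K\|<\eta$.

For $\delta=1/(4m+4)$ and small $l>0$, the $m+1$ families of cubes
\[
l\Big(\mathbb Z^m+\tfrac{i}{m+1}(1,\dots,1)+[\delta,1-\delta]^m\Big),\qquad i=0,\dots,m,
\]
cover $\R^m$, because each coordinate of a point excludes at most one value of $i$. Cubes of the same family are at distance at least $2\delta l$. On each cube of the $i$-th family that meets $Z$, put $v_i(y)=K(y-y_0)$. Here $y_0$ is the center, and $K$ corresponds to a neighborhood containing the cube. Cut $v_i$ off in the gaps. Then $\|v_i\|_{C^0}=O(l)$ and $\|Dv_i\|_{C^0}=O(\eta)$. For small $l$, the property fails at each point of $Z$ along at least one of the lines. Every degenerate unfolding has the property for some $n$ and $R$, so the proof is complete.
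\end{proof}

\subsection{Proof of Theorems~\ref{thmB} and~\ref{thmC}}
In Theorem~\ref{thmB}, the condition $m\geq2c$ is necessary for any tangency of codimension $c$, and Proposition~\ref{prop:surf} excludes $m=2$. Existence is Proposition~\ref{prop:blender} for $c\geq2$. For $c=1$ and $m\geq3$ it is the case $c=1$ of the theorem of~\cite{BR21} recalled in the introduction. The two parts of Theorem~\ref{thmC} are Propositions~\ref{prop:torus} and~\ref{prop:end}.\qed

\end{document}
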